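\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{A short proof that certain products of rank one transformations are not loosely Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove the theorem of Kanigowski and de la Rue on products of rank one transformations that are not loosely Bernoulli by a short count of visits to spacers. The argument needs no polynomial bounds on the cuts or on the spacers.
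\end{abstract}

\section{Introduction}

This note concerns Cartesian products of zero entropy loosely Bernoulli (LB) transformations. The notion is due to J.~Feldman \cite{Fel} and A.~Katok \cite{Kat}; in zero entropy it singles out the systems which are Kakutani equivalent to an irrational rotation. Every rank one transformation is LB \cite{ORW}, but the property can be lost in a product. D.~Ornstein, D.~Rudolph and B.~Weiss \cite{ORW} found a rank one map with a non-LB square, and M.~Ratner \cite{Rat1,Rat2} proved that horocycle flows on compact quotients are LB while their squares are not. In the other direction, M.~Gerber \cite{Ger} gave a zero entropy mixing map with an LB square, and smooth maps with LB squares were built in \cite{GK,Tru}.

A.~Kanigowski and T.~de la Rue \cite{KR} showed that the product of two rank one maps with increasing spacers is not LB when their parameters obey polynomial bounds and their heights stay far apart. Their theorem applies to suitable pairs of staircase transformations. We give a simpler proof of it, which also works under weaker assumptions.

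\subsection{Statement of the main result}

The cuts, spacers and heights of a rank one map are written $p_n$, $a_{n,i}$ and $h_n$, with the name of the map as a superscript when needed (see Section~\ref{sec:ro}). We say that the map has \emph{increasing spacers} if
\[
a_{n,1}<a_{n,2}<\dots<a_{n,p_n}\qquad\text{for all large }n.
\]
The basic examples are the \emph{staircases}, for which $a_{n,i}=i$.

\begin{definition}[\cite{KR}]\label{def:class}
Let $0<\gamma<\gamma'<1$ and $\delta>0$. The class $\cC_{\gamma,\gamma'}$ consists of the rank one maps with increasing spacers such that $h_n^{\gamma}\le p_n<h_n^{\gamma'}$ and $a_{n,p_n}\le h_n^{\gamma'}$ for all large $n$. The class $\cL^{\gamma,\gamma',\delta}$ consists of the pairs $(T,S)$ of elements of $\cC_{\gamma,\gamma'}$ whose heights are \emph{$\delta$-alternating}, that is,\footnote{In \cite{KR} each height of one map is compared only with the two surrounding heights of the other. Since the heights increase, the two formulations are equivalent.}
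\begin{equation}\label{eq:alt}
\min(h_n^T,h_m^S)^{1+\delta}<\max(h_n^T,h_m^S)\qquad\text{for all large $n$ and $m$.}
\end{equation}
\end{definition}

\begin{theorem}[Kanigowski--de la Rue]\label{main}
Let $(T,S)\in\cL^{\gamma,\gamma',\delta}$. Then $T\times S$ is not loosely Bernoulli.
\end{theorem}

In \cite{KR} it is also assumed that $\delta<\gamma$ and that $T$ is weakly mixing, which makes $T\times S$ ergodic. We use neither assumption. What we prove is the following statement.

\begin{theorem}\label{main2}
Let $T$ and $S$ be rank one maps with increasing spacers. Let $H_1\le H_2\le\cdots$ be the heights of the towers of both maps, listed with multiplicity. If
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\frac{H_k}{H_{k+1}}<\infty,
\end{equation}
then $T\times S$ is not loosely Bernoulli.
\end{theorem}

In Subsection~\ref{sec:check} we check \eqref{eq:sum} for the pairs of Theorem~\ref{main}, and also for the explicit pair below.

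\begin{corollary}\label{cor}
If $T$ and $S$ are the staircases with $p_n^T=2^{2n-1}$ and $p_n^S=2^{2n}$, then $T\times S$ is not loosely Bernoulli.
\end{corollary}

These two maps are mixing by \cite{CS}, so their product is mixing as well. Condition \eqref{eq:sum} fails for $S=T$; like \cite{KR}, we say nothing about Cartesian squares.

\paragraph{Relation to earlier proofs.}
Two ideas are borrowed. The first is the mechanism of \cite{KR}: agreement in a tall tower of one map forces two matched orbits to advance at the same speed, and the increasing spacers of the other map then pull them apart. The second is the general scheme, in which one proves a summable bound at each scale and concludes that well matched orbit segments must come extremely close somewhere. It goes back to Ratner \cite{Rat2} and is used by Kanigowski and Wei \cite{KW} and in \cite{KR}.

The new ingredient is the count at a single scale. In \cite{KR} one shows that two orbits which have been pulled apart stay apart for a polynomially long time. This requires bounding the accumulated spacers and removing neighbourhoods of the boundaries of all high towers. The ergodic theorem, a dyadic decomposition of the matching and a covering lemma then turn this local information into a bound on $\bar f$. We do not estimate how long the separation lasts. We observe that, to line up again in a tower of height $h$, one of the orbits has to cross at least $h$ spacers or leave the next tower (Lemma~\ref{lem:spacers}). The matched pairs lost in refining a partition can therefore be charged to visits to spacers and to tops of towers, and the spacer charges telescope. All the steps just listed disappear, and the measure theory reduces to Markov's inequality and a union bound.

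\section{Basic definitions}

\subsection{Rank one maps}\label{sec:ro}

Fix integers $p_n\ge2$ and $a_{n,i}\ge0$, for $n\ge1$ and $1\le i\le p_n$. A \emph{tower} is a finite stack of disjoint intervals of equal length, called \emph{levels}, and the map $T$ translates each level other than the top one onto the level above. The tower $\cT_1$ has the single level $[0,1)$. Given $\cT_n$, of height $h_n$, slice it vertically into $p_n$ \emph{columns} of equal width, add $a_{n,i}$ new levels above the $i$-th column, and pile up the columns in order, the first at the bottom. The result is $\cT_{n+1}$, of height
\begin{equation}\label{eq:height}
h_{n+1}=p_nh_n+a_{n,1}+\dots+a_{n,p_n}.
\end{equation}
In particular $h_n\ge2^{n-1}$. The added levels are the \emph{spacers} of stage $n$, and their union is $\cT_{n+1}\setminus\cT_n$.

As in \cite{KR}, we require $\bigcup_n\cT_n$ to have finite Lebesgue measure. After normalizing and discarding a null set, $T$ is an invertible map preserving a probability measure $\mu_T$, and $\mu_T(\cT_n)\to1$. Three facts are immediate from the construction.
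\begin{itemize}
\item A level of $\cT_n$ has measure at most $1/h_n$.
\item Distinct visits of an orbit to a given level of $\cT_n$ are at least $h_n$ apart in time.
\item Two points of one level of $\cT_n$ share a level of $\cT_{n+1}$ exactly when they lie in the same column of $\cT_n$.
\end{itemize}

\subsection{Loosely Bernoulli transformations}\label{sec:lb}

A set $\theta\subset\{0,\dots,N-1\}^2$ is \emph{increasing} if its elements can be listed as $(i_1,j_1),\dots,(i_r,j_r)$ with $i_1<\dots<i_r$ and $j_1<\dots<j_r$. Let $R$ be an automorphism of a probability space $(Z,\mu)$ and $\cP$ a finite partition of $Z$. Such a set $\theta$ is a \emph{$\cP$-matching} of $z,z'\in Z$ if $R^iz$ and $R^jz'$ lie in the same atom of $\cP$ for all $(i,j)\in\theta$. Feldman's distance between the names of length $N$ of $z$ and $z'$ is
\[
\bar f_N^{\cP}(z,z')=1-\frac1N\max\bigl\{|\theta| : \theta\text{ is a $\cP$-matching of }z,z'\bigr\}.
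\]
Rank one maps and their products have zero entropy, so we use the same zero entropy form of the definition as \cite{KR}.

\begin{definition}\label{def:LB}
The process $(R,\cP)$ is \emph{LB} if for each $\eps>0$ one can find $N_\eps$ and a set $A_\eps$ with $\mu(A_\eps)>1-\eps$ such that $\bar f_N^{\cP}(z,z')<\eps$ whenever $z,z'\in A_\eps$ and $N\ge N_\eps$. The map $R$ is \emph{LB} if this holds for all finite partitions $\cP$.
\end{definition}

From now on $T$ and $S$ are rank one maps, $R=T\times S$ and $\mu=\mu_T\times\mu_S$. Our partitions are obtained by refining one coordinate at a time, always the one whose tower is shorter. Arrange the towers of $T$ and $S$ in one list $\cU_1,\cU_2,\dots$ so that $\cU_k$ has height $H_k$. Let $\cT^T_{n(k)}$ and $\cT^S_{m(k)}$ be the first tower of $T$ and the first tower of $S$ among $\cU_k,\cU_{k+1},\dots$. One of these two towers is $\cU_k$, and the other has height at least $H_{k+1}$. In passing from $k$ to $k+1$ the other tower is kept, while $\cU_k$ is replaced by the next tower of the same map, which also has height at least $H_{k+1}$.

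A \emph{$k$-rectangle} is the product of a level of $\cT^T_{n(k)}$ and a level of $\cT^S_{m(k)}$. Thus
\begin{equation}\label{eq:rect}
\mu(Q)\le\frac1{H_kH_{k+1}}\qquad\text{for every $k$-rectangle }Q.
\end{equation}
Let $\cP_k$ be the partition formed by the $k$-rectangles and the complement of their union. We will prove Theorem~\ref{main2} by showing that $(R,\cP_k)$ is not LB when $k$ is large.

\section{Preliminary lemmas}

\subsection{A lemma on simultaneous returns}

Here we consider a single rank one map $T$. The next lemma is the only place where the monotonicity of the spacers is used.

\begin{lemma}\label{lem:spacers}
Suppose that $a_{n,1}<\dots<a_{n,p_n}$. Let $w,w'$ lie in the same level $I$ of $\cT_n$ but in different columns, and let $u\ge1$ satisfy $T^uw,T^uw'\in I$. Assume that the segments $(T^tw)_{0\le t<u}$ and $(T^tw')_{0\le t<u}$ avoid the top level of $\cT_{n+1}$. Then one of them visits $\cT_{n+1}\setminus\cT_n$ at least $h_n$ times.
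\end{lemma}

\begin{proof}
Say that $w$ and $w'$ lie in the columns $c<c'$. Both points climb $u$ levels of $\cT_{n+1}$ and come back to $I$, in some columns $c+e$ and $c'+e'$ with $e,e'\ge1$. The numbers of their visits to $\cT_{n+1}\setminus\cT_n$ on the way are
\[
b=a_{n,c}+\dots+a_{n,c+e-1},\qquad b'=a_{n,c'}+\dots+a_{n,c'+e'-1},
\]
and
\[
u=eh_n+b=e'h_n+b'.
\]
If $b,b'<h_n$, uniqueness in Euclidean division gives $e=e'$ and $b=b'$. But when $e=e'$, a term by term comparison gives $b<b'$. Hence $\max(b,b')\ge h_n$.
\end{proof}

\subsection{Deduction of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sec:check}

The maps in Theorem~\ref{main} and Corollary~\ref{cor} have increasing spacers. So both statements follow from Theorem~\ref{main2} and the next lemma.

\begin{lemma}
Condition \eqref{eq:sum} holds \textup{(i)} for every pair in $\cL^{\gamma,\gamma',\delta}$, and \textup{(ii)} for the two staircases of Corollary~\ref{cor}, both of which have finite measure.
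\end{lemma}

\begin{proof}
(i) Let $k$ be large. If $\cU_k$ and $\cU_{k+1}$ belong to the same map, then $H_{k+1}\ge H_k^{1+\gamma}$, because $h_{n+1}\ge p_nh_n\ge h_n^{1+\gamma}$. Otherwise $H_{k+1}\ge H_k^{1+\delta}$ by \eqref{eq:alt}. So $H_k/H_{k+1}\le H_k^{-\min(\gamma,\delta)}$, which is summable since $h_n\ge2^{n-1}$ for both maps.

(ii) For a staircase, \eqref{eq:height} reads $h_{n+1}=p_nh_n\bigl(1+\frac{p_n+1}{2h_n}\bigr)$. For both maps $p_n\le4^n$ and $h_n\ge p_1\cdots p_{n-1}\ge2^{(n-1)^2}$. Hence $h_{n+1}/(p_1\cdots p_n)$, which is the Lebesgue measure of $\cT_{n+1}$, increases to a finite limit. It follows that $h^T_{n+1}\asymp2^{n^2}$ and $h^S_{n+1}\asymp2^{n^2+n}$. The ratios $h_n^T/h_n^S$ and $h_n^S/h_{n+1}^T$ are therefore $O(2^{-n})$. So the heights eventually interlace and \eqref{eq:sum} holds.
\end{proof}

\section{A proposition which implies Theorem~\ref{main2}}

Let $T$ and $S$ be as in Theorem~\ref{main2}. Given $N\ge1$ and $z=(x,y)$, we record the time spent outside the two towers defining $\cP_k$:
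\[
\sigma_k(z)=\bigl|\{0\le t<N : T^tx\notin\cT^T_{n(k)}\}\bigr|+\bigl|\{0\le t<N : S^ty\notin\cT^S_{m(k)}\}\bigr|.
\]
Put $\Delta_k=\sigma_k-\sigma_{k+1}$. This counts the visits to the spacers added above the columns of $\cU_k$. Given two points $z,z'$ and an increasing set $\theta\subset\{0,\dots,N-1\}^2$, put
\[
\theta_k=\{(i,j)\in\theta : R^iz\text{ and }R^jz'\text{ lie in the same $k$-rectangle}\}.
\]

\begin{proposition}\label{prop}
Let $k$ be such that the numbers of spacers added above the columns of $\cU_k$ are strictly increasing, and let $N\ge H_{k+1}$. Then for all $z,z'$ and every increasing set $\theta\subset\{0,\dots,N-1\}^2$,
\[
|\theta_k\setminus\theta_{k+1}|\le\Delta_k(z)+\Delta_k(z')+9N\frac{H_k}{H_{k+1}}.
\]
\end{proposition}

We postpone the proof to Section~\ref{sec:proof} and derive the theorem first.

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose $k_0$ so large that the spacer assumption of Proposition~\ref{prop} holds for all $k\ge k_0$, and that
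\begin{equation}\label{eq:k0}
\bigl(1-\mu_T(\cT^T_{n(k_0)})\bigr)+\bigl(1-\mu_S(\cT^S_{m(k_0)})\bigr)\le\frac1{100},
\qquad
\sum_{k\ge k_0}\frac{H_k}{H_{k+1}}\le\frac1{100}.
\end{equation}
Suppose that $(R,\cP_{k_0})$ is LB, and apply Definition~\ref{def:LB} with $\eps=1/2$. Take $K>k_0$ with $H_K\ge N_{1/2}$ and set $N=H_K$. By \eqref{eq:k0} we have $\int\sigma_{k_0}\,d\mu\le N/100$. By Markov's inequality, the set
\[
A=\{z\in A_{1/2} : \sigma_{k_0}(z)\le N/10\}
\]
has measure greater than $\frac12-\frac1{10}=\frac25$.

Fix $z\in A$. For each $z'\in A$ there is a $\cP_{k_0}$-matching $\theta$ of $z,z'$ with $|\theta|>N/2$. If $(i,j)\in\theta\setminus\theta_{k_0}$, then $R^iz$ lies in no $k_0$-rectangle, so $|\theta\setminus\theta_{k_0}|\le\sigma_{k_0}(z)$. Proposition~\ref{prop} applies for $k_0\le k<K$, and the sum of $\Delta_k$ over this range is $\sigma_{k_0}-\sigma_K\le\sigma_{k_0}$. Hence
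\[
|\theta\setminus\theta_K|
\le|\theta\setminus\theta_{k_0}|+\sum_{k=k_0}^{K-1}|\theta_k\setminus\theta_{k+1}|
\le2\sigma_{k_0}(z)+\sigma_{k_0}(z')+\frac{9N}{100}<\frac N2.
\]
So $\theta_K\neq\emptyset$: there are $0\le i,j<N$ such that $R^iz$ and $R^jz'$ lie in the same $K$-rectangle.

This shows that $A$ is covered by the sets $R^{-j}Q$, where $0\le j<N$ and $Q$ is a $K$-rectangle containing one of $z,Rz,\dots,R^{N-1}z$. There are at most $N^2$ such sets. By \eqref{eq:rect} and \eqref{eq:k0},
\[
\frac25<\mu(A)\le\frac{N^2}{H_KH_{K+1}}=\frac{H_K}{H_{K+1}}\le\frac1{100},
\]
a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:proof}

\begin{proof}
Write $z=(x,y)$, $z'=(x',y')$, $n=n(k)$ and $m=m(k)$. By symmetry we may assume that $\cU_k=\cT_n^T$. Then $h_n^T=H_k$, the $(k+1)$-rectangles come from $\cT^T_{n+1}$ and $\cT^S_m$, and $\Delta_k$ counts the visits of the first coordinate to $\cT^T_{n+1}\setminus\cT^T_n$. Every $(i,j)\in\theta_k\setminus\theta_{k+1}$ has the following two properties:
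\begin{enumerate}
\item[(a)] $S^iy$ and $S^jy'$ lie in the same level of $\cT_m^S$;
\item[(b)] $T^ix$ and $T^jx'$ lie in the same level of $\cT_n^T$, but in different columns.
\end{enumerate}

Fix a level $I$ of $\cT^T_n$. Let $(i_1,j_1),\dots,(i_q,j_q)$ be, in increasing order, the pairs of $\theta_k\setminus\theta_{k+1}$ for which the level in (b) is $I$. For $1\le s<q$, the \emph{$s$-th gap} consists of four orbit segments: those of $x$ and $y$ over the times $i_s\le t<i_{s+1}$, and those of $x'$ and $y'$ over the times $j_s\le t<j_{s+1}$. On each of the four orbits, different gaps occupy disjoint sets of times. We count two kinds of gaps.

\medskip
\emph{Gaps in which some segment meets the top level of $\cT^T_{n+1}$ or of $\cT^S_m$.} Both towers have height at least $H_{k+1}$. So each of the four orbits visits the relevant top level at most $N/H_{k+1}+1$ times during $[0,N)$, and there are at most $4N/H_{k+1}+4$ such gaps.

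\medskip
\emph{The remaining gaps.} In such a gap, $S^{i_s}y$ climbs $i_{s+1}-i_s$ levels of $\cT_m^S$ and $S^{j_s}y'$ climbs $j_{s+1}-j_s$ levels. By (a) they start in a common level and finish in a common level, so
\[
i_{s+1}-i_s=j_{s+1}-j_s=:u.
\]
By (b), Lemma~\ref{lem:spacers} applies to $w=T^{i_s}x$, $w'=T^{j_s}x'$ and this $u$. Thus the gap contains at least $H_k$ visits to $\cT^T_{n+1}\setminus\cT^T_n$. The orbits of $x$ and $x'$ make $\Delta_k(z)+\Delta_k(z')$ such visits during $[0,N)$, so there are at most $(\Delta_k(z)+\Delta_k(z'))/H_k$ of these gaps.

\medskip
Since $q$ exceeds the number of gaps by at most one, and $N\ge H_{k+1}$, we obtain
\[
q\le\frac{\Delta_k(z)+\Delta_k(z')}{H_k}+\frac{4N}{H_{k+1}}+5
\le\frac{\Delta_k(z)+\Delta_k(z')}{H_k}+\frac{9N}{H_{k+1}}.
\]
Summing over the $H_k$ levels $I$ of $\cT^T_n$ proves the proposition.
\end{proof}

\begin{thebibliography}{99}

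\bibitem{CS} D.~Creutz and C.~E.~Silva, \emph{Mixing on rank-one transformations}, Studia Math. \textbf{199} (2010), 43--72.

\bibitem{Fel} J.~Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. \textbf{24} (1976), 16--38.

\bibitem{Ger} M.~Gerber, \emph{A zero-entropy mixing transformation whose product with itself is loosely Bernoulli}, Israel J. Math. \textbf{38} (1981), 1--22.

\bibitem{GK} M.~Gerber and P.~Kunde, \emph{A smooth zero-entropy diffeomorphism whose product with itself is loosely Bernoulli}, arXiv:1803.01926.

\bibitem{KR} A.~Kanigowski and T.~de la Rue, \emph{Product of two staircase rank one transformations that is not loosely Bernoulli}, arXiv:1812.08027.

\bibitem{KW} A.~Kanigowski and D.~Wei, \emph{Product of two Kochergin flows with different exponents is not standard}, Studia Math. \textbf{244} (2019), 265--283.

\bibitem{Kat} A.~B.~Katok, \emph{Monotone equivalence in ergodic theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 104--157.

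\bibitem{ORW} D.~Ornstein, D.~Rudolph and B.~Weiss, \emph{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. \textbf{37} (1982), no.~262.

\bibitem{Rat1} M.~Ratner, \emph{Horocycle flows are loosely Bernoulli}, Israel J. Math. \textbf{31} (1978), 122--132.

\bibitem{Rat2} M.~Ratner, \emph{The Cartesian square of the horocycle flow is not loosely Bernoulli}, Israel J. Math. \textbf{34} (1979), 72--96.

\bibitem{Tru} F.~Trujillo, \emph{Smooth mixing transformations with loosely Bernoulli cartesian product}, arXiv:1912.11445.

\end{thebibliography}

\end{document}
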